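\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{remark}
\newtheorem{RK}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\p}{\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1. #2}\smallskip}

\begin{document}

\title[A short proof of a rigidity theorem]{A short proof of a rigidity
theorem for Poincar\'e--Einstein manifolds with Euclidean conformal infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Liouville type theorem of Chang and Ge for
Poincar\'e--Einstein manifolds of dimension $d\ge5$ with Euclidean conformal
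infinity. Their assumptions on the size and decay of the curvature and on the
injectivity radii are not needed. The main estimate follows from one
integration by parts, with no gradient estimate at the boundary and no
analysis of the cut locus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

Let $\overline X$ be a connected manifold with boundary, of dimension
$d=n+1$, with interior $X$. A defining function is a function $\rho\ge0$ on
$\overline X$ whose zero set is $\p X$ and whose differential does not vanish
there. A metric $g^+$ on $X$ is called Poincar\'e--Einstein if
\[
\Ric[g^+]=-n\,g^+
\]
and $g=\rho^2g^+$ extends to a metric on $\overline X$ for some defining
function $\rho$. The conformal class of $g|_{T\p X}$ is its conformal
infinity. We do not require $\overline X$ to be compact. Throughout, $\rho$
and $g$ are of class $C^2$ up to the boundary.

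The model case is the hyperbolic space $\Hy^{n+1}$. Its ball model is the only
example with $\overline X$ compact and with the round sphere as conformal
infinity \cite{Q,ST,DJ,LQS}. In the compactness problem for conformally
compact Einstein manifolds, a blow-up at the boundary produces a limit whose
conformal infinity is $\R^n$. One then needs the corresponding uniqueness
statement for the half-space model.

Let $d\ge5$ and $\lambda=\frac{n-3}2$. Following \cite{CC,CG}, we call
$g=\rho^2g^+$ an \emph{adapted metric} if $v=\rho^\lambda$ solves
\begin{equation}\label{adapted}
-\Delta_{g^+}v=\lambda(n-\lambda)\,v=\frac{(d-1)^2-9}{4}\,v\qquad\text{on }X.
\end{equation}
We prove the following.

\begin{theo}\label{main}
Let $(X,g^+)$ be a Poincar\'e--Einstein manifold of dimension $d\ge5$ with an
adapted metric $g=\rho^2g^+$ such that $(\p X,g|_{T\p X})=(\R^{n},dx^2)$.
Assume that
\begin{enumerate}
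\item $(\overline X,g)$ or $(X,g^+)$ is complete;
\item the scalar curvature of $g$ is non-negative.
\end{enumerate}
Then $(X,g^+)$ is the hyperbolic space, and $(\overline X,g)$ is the flat
half-space $\R^n\times[0,\infty)$, with $\rho$ as its height function.
\end{theo}

This contains the main theorem of Chang and Ge \cite[Theorem 1.1]{CG}. They
reach the same conclusion for $C^{2,\alpha}$ data, assuming in addition that
$|Rm[g]|\le1$, that the interior and boundary injectivity radii of $g$ are
positive, and that
$\limsup_{q\to\infty}|\Ric[g](q)|\,(1+\dist_g(q,O))^2<\frac12$ for a fixed
point $O$.

We now recall the earlier work on which the proof is built. Fix $p\in X$ and
put
\begin{equation}\label{tru}
t=\dist_{g^+}(p,\cdot),\qquad r=-\log\rho,\qquad u=t-r .
\end{equation}
The idea of Dutta--Javaheri \cite{DJ}, developed by Li--Qing--Shi \cite{LQS},
is to insert the boundary value $\Psi_0$ of $\Psi=e^{-(n-2)u/2}$ into the
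Yamabe quotient and to compare the result with the Bishop--Gromov inequality.
Chang and Ge carried this over to $\R^n$, first for $d=4$ \cite{CG4} and then
for $d\ge5$ \cite{CG}. These proofs depend on a close study of geodesic
spheres and of the cut locus. By a different method, Lee and Wang \cite{LW}
obtained rigidity under a small quadratic decay bound on the full curvature
tensor.

In dimension four the extra hypotheses were recently removed. The following
statement is from the notes of Mazurowski, Wang, Yao and Zhou; Loren \cite{Lo}
obtained similar results independently.

\begin{atheorem}[{\cite[Theorem 2.1]{MWYZ}}]\label{thmA}
Let $g^+$ be a complete metric with $\Ric[g^+]=-3g^+$ on the interior of a
connected $4$-manifold, one of whose boundary components is $\R^3$. Suppose
that near each closed ball of $\R^3$ there is a smooth defining function
$\rho$ for which $\rho^2g^+$ is smooth and induces the Euclidean metric. Then
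$g^+$ is hyperbolic.
\end{atheorem}

It is reported in \cite{MWYZ} that Chang and Ge have also removed these
hypotheses in a revision of \cite{CG4}. The proof in \cite{MWYZ} is the
simplest one known to us, and we take two ideas from it. One is to use the
Laplacian comparison theorem in the sense of distributions. The other, which
also appears in \cite{Lo}, is to use volumes of balls in place of areas of
spheres. Most of that proof is spent on two further tasks. First, the geodesic
equation is analyzed in a geodesic compactification to obtain
$|\p_xu|\le C$ and $|\p_\rho u|\le C\rho$. Second, these bounds are used in a
singular ordinary differential inequality to bring the Laplacian comparison
down to the boundary.

Our proof needs neither task. The gradients of $t$ and $r$ have almost the
same length, so
\[
\langle\nabla(t+r),\nabla(t-r)\rangle=|\nabla t|^2-|\nabla r|^2
\]
is negligible. This is the classical orthogonality of confocal ellipses and
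hyperbolas. If we test the inequality for $\Delta u$ with a cutoff that
depends on $t+r$, rather than on $r$, then the derivative of the cutoff does
not contribute. The energy inequality for $\Psi_0$ follows at once, knowing
only that $u$ is locally bounded and has a pointwise limit at the boundary
(Lemma \ref{energy}). To our knowledge this use of $t+r$ is new. It shortens
the proof of Theorem \ref{thmA} in the same way; see Remark \ref{local}.

The argument written in \cite{CG} ends once $g^+$ is known to be hyperbolic.
We also prove the remaining assertion, that $g$ is flat.

The paper is organized as follows. Section \ref{prelim} contains the
identities for adapted metrics and the three classical theorems that we quote.
Theorem \ref{main} is proved in Section \ref{liouville}.

\section{Preliminaries}\label{prelim}

Gradients, norms, Laplacians and the measure $dV$ refer to $g^+$. We write
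$\bar\nabla$ and $\bar\Delta$ for the operators of $g$, and $D$ for the
Euclidean gradient in $x\in\R^n$. By interior elliptic regularity, $g^+$ and
$\rho$ are smooth on $X$.

\subsection{Adapted metrics}

Let $J=\frac1{2n}R[g]$, let $A=\frac1{n-1}(\Ric[g]-Jg)$ be the Schouten
tensor of $g$, and set
\[
w=1-|\nabla r|^2=1-|\bar\nabla\rho|_g^2 .
\]
The next lemma is well known (see \cite{CC,LW}). We include its proof.

\begin{lemm}\label{identities}
Under the assumptions of Theorem \ref{main},
\begin{equation}\label{r}
\Delta r=n-\lambda w,\qquad w=\rho^2J\ge0,\qquad J|_{\p X}=0 .
\end{equation}
In particular $|\nabla r|\le1$. Moreover, $g^+$ is complete.
\end{lemm}

\begin{proof}
The first identity is \eqref{adapted} for $v=e^{-\lambda r}$. Since $g^+$ has
Schouten tensor $-\frac12g^+$, the formula for conformal change gives
\begin{equation}\label{schouten}
\bar\nabla^2\rho=-\rho A-\frac{w}{2\rho}\,g .
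\end{equation}
Take the trace and use $\Delta r=n(1-w)-\rho\bar\Delta\rho$. This gives
$\rho^2J=\Delta r-n+\frac{n-1}2w=w$.

Hence $\bar\nabla^2\rho=-\rho(A+\frac12Jg)$, and $\p X$ is totally geodesic.
Let $\nu=\bar\nabla\rho/|\bar\nabla\rho|_g$. As $\p X$ is flat, the Gauss
equation reads
\[
0=R[g]-2\Ric[g](\nu,\nu)=2(n-1)\big(J-A(\nu,\nu)\big)\qquad\text{on }\p X .
\]
On the other hand, along the flow of
$\bar\nabla\rho/|\bar\nabla\rho|_g^2$ we have
\[
\p_\rho w=-2\bar\nabla^2\rho(\nu,\nu)=\rho\,\big(2A(\nu,\nu)+J\big).
\]
By l'H\^opital's rule, $J=\lim w/\rho^2=A(\nu,\nu)+\frac12J$ on $\p X$. The
two relations give $J|_{\p X}=0$.

Finally, suppose that $g$ is complete. Since $|\nabla r|\le1$, the function
$\rho$ is bounded above and away from zero on every $g^+$-bounded set. Thus a
$g^+$-Cauchy sequence is $g$-Cauchy, and its limit lies in $X$.
\end{proof}

Let $K\subset\R^n$ be a closed ball. The flow of the $C^1$ vector field
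$\bar\nabla\rho/|\bar\nabla\rho|_g^2$ gives $C^1$ coordinates $(x,\rho)$ on a
collar over $K$, and these agree for different balls. In them
$g=(1-w)^{-1}d\rho^2+g_\rho$, where $g_\rho$ is a continuous family of
metrics on $K$ with $g_0=dx^2$. Passing to $r=-\log\rho$, we write the collar
as $N_K=K\times[r_K,\infty)$. By Lemma \ref{identities},
\begin{equation}\label{collar}
\begin{gathered}
g^+=\frac{dr^2}{1-w}+(1+o(1))\,e^{2r}dx^2,\qquad w=o(e^{-2r}),\\
dV=(1+o(1))\,e^{nr}\,dx\,dr
\end{gathered}
\end{equation}
as $r\to\infty$, uniformly on $K$. We take $r_K$ so large that
$(1-w)^{-1/2}\le1+e^{-2r}$ on $N_K$.

\subsection{Three classical theorems}

In (a) and (b), $(X^{n+1},g^+)$ is complete with $\Ric[g^+]\ge-ng^+$,
$t=\dist_{g^+}(p,\cdot)$ and $B_T=\{t<T\}$. We denote by $B_T^{\Hy}$ a ball
of radius $T$ in $\Hy^{n+1}$. For $s>\frac n2$ we set
\[
I_s=\int_{\R^n}(1+|x|^2)^{-s}\,dx .
\]

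\smallskip
\noindent(a) \emph{Laplacian comparison} (see \cite{MMU}). We have
$|\nabla t|=1$ almost everywhere, and $\Delta t\le n\coth t$ weakly. That is,
\[
-\int_X\langle\nabla\phi,\nabla t\rangle\,dV\le n\int_X\phi\coth t\,dV
\]
for every Lipschitz $\phi\ge0$ with compact support in $X\setminus\{p\}$.

\smallskip
\noindent(b) \emph{Bishop--Gromov comparison} (see \cite[\S III.4]{Ch}). The
limit $\theta=\lim_{T\to\infty}\vol B_T/\vol B_T^{\Hy}$ exists and is at most
$1$. If $\theta=1$, then $(X,g^+)$ is isometric to $\Hy^{n+1}$.

\smallskip
\noindent(c) \emph{The sharp Sobolev inequality} (\cite{Au,Ta}; see
\cite[Theorem 8.3]{LL}). Let $n\ge3$ and $2^*=\frac{2n}{n-2}$. If
$f\in L^{2^*}(\R^n)$ and $Df\in L^2(\R^n)$, then
\[
n(n-2)\,I_n^{2/n}\,\|f\|_{2^*}^2\le\|Df\|_2^2 ,
\]
where $I_n=2^{-n}\vol(\mathbb S^n)$. Equality holds only for multiples of the
functions $(b^2+|x-x_0|^2)^{-(n-2)/2}$ with $b>0$ and $x_0\in\R^n$.

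\section{Liouville type rigidity result}\label{liouville}

\noindent\textbf{Proof of Theorem \ref{main}.}
Fix an arbitrary point $p\in X$ and let $t,r,u$ be as in \eqref{tru}. Put
$k=\frac{n-2}2$ and $\Psi=e^{-ku}$, so that $\Psi^{2^*}=e^{-nu}$. Steps 1 to
4 show that $g^+$ is hyperbolic. Steps 5 and 6 identify $g$.

\step{1}{The boundary value of $u$.}

Since $|\nabla r|\le1$, we have $r-r(p)\le t$, that is, $u\ge\log\rho(p)$.
Since $t$ is $1$-Lipschitz, \eqref{collar} gives
$\p_ru\le(1-w)^{-1/2}-1\le e^{-2r}$ on $N_K$. Thus $u+e^{-2r}$ is
non-increasing in $r$. It follows that $u$ is bounded on each $N_K$ and that
\[
u_0(x)=\lim_{r\to\infty}u(x,r)
\]
exists for every $x\in\R^n$. The function $u_0$ is measurable and locally
bounded. Set $\Psi_0=e^{-ku_0}>0$.

\step{2}{The energy inequality.}

\begin{lemm}\label{energy}
For every $\eta\in C_c^\infty(\R^n)$ we have $\eta\Psi_0\in H^1(\R^n)$ and
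\[
\int_{\R^n}|D(\eta\Psi_0)|^2\,dx\le
E:=\int_{\R^n}\Big(\Psi_0^2|D\eta|^2+n(n-2)\,\eta^2\Psi_0^{2^*}\Big)dx .
\]
\end{lemm}

\begin{proof}
Choose $K$ containing the support of $\eta$ in its interior, and $M$ with
$|u|\le M$ on $N_K$. We regard $\eta$ as a function on $N_K$ independent of
$r$. As $u$ is bounded, $w=o(e^{-2t})$ on $N_K$. So by (a) and \eqref{r},
\begin{equation}\label{lapu}
\Delta u\le n(\coth t-1)+\lambda w=(2n+o(1))\,e^{-2t}
\end{equation}
weakly. Let $\sigma=\frac12(t+r)$. From $|\nabla t|^2=1$ and
$|\nabla r|^2=1-w$ we get, almost everywhere,
\begin{equation}\label{orth}
2\langle\nabla\sigma,\nabla u\rangle=w,\qquad
2\langle\nabla t,\nabla u\rangle=|\nabla u|^2+w .
\end{equation}

For large $L$, take a smooth $\chi:\R\to[0,1]$ with $|\chi'|\le2$ which
equals $1$ on $[L-M,2L+M]$ and vanishes outside $[L-M-1,2L+M+1]$. Since
$|\sigma-r|\le M$, we have $\chi(\sigma)=1$ for $r\in[L,2L]$, and
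$\chi(\sigma)=0$ unless $r$ lies in
\[
\Lambda=[L-2M-1,\,2L+2M+1].
\]
Hence
\[
\phi=k\,\eta^2\chi(\sigma)\,e^{-2kt}
\]
is a non-negative Lipschitz function with compact support in
$X\setminus\{p\}$. By \eqref{orth},
\begin{align*}
-\langle\nabla\phi,\nabla u\rangle
&=e^{-2kt}\Big(k^2\eta^2\chi\,(|\nabla u|^2+w)
-2k\eta\chi\langle\nabla\eta,\nabla u\rangle-\tfrac k2\eta^2\chi'w\Big)\\
&=e^{-2kt}\Big(\chi\,|\nabla\eta-k\eta\nabla u|^2-\chi|\nabla\eta|^2
+k\eta^2\big(k\chi-\tfrac12\chi'\big)w\Big).
\end{align*}
Note that $e^{-kt}(\nabla\eta-k\eta\nabla u)=e^{-kr}\nabla(\eta\Psi)$, and
that the last term in the bracket is $o(e^{-2t})\,\eta^2$. Testing
\eqref{lapu} with $\phi$ therefore gives, as $L\to\infty$,
\begin{multline*}
\int_{K\times[L,2L]}e^{-2kr}|\nabla(\eta\Psi)|^2\,dV\\
\le\int_{K\times\Lambda}e^{-2kt}
\Big(|\nabla\eta|^2+\big(n(n-2)+o(1)\big)\eta^2e^{-2t}\Big)dV .
\end{multline*}
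Now drop the $r$-derivative on the left and insert \eqref{collar}. Since
$2k+2=n$, the powers of $e^r$ cancel, and we obtain
\begin{multline*}
\int_L^{2L}\!\!\int_K|D(\eta\Psi)|^2\,dx\,dr\\
\le(1+o(1))\int_\Lambda\int_K
\Big(\Psi^2|D\eta|^2+n(n-2)\,\eta^2\Psi^{2^*}\Big)dx\,dr .
\end{multline*}
By Step 1 and bounded convergence, the inner integral on the right tends to
$E$ as $r\to\infty$. The length of $\Lambda$ is $L+O(1)$. So there is
$r_L\in[L,2L]$ such that $f_L=\eta\Psi(\cdot,r_L)$ satisfies
$\|Df_L\|_2^2\le E+o(1)$. Since $f_L\to\eta\Psi_0$ in $L^2$, the lemma
follows from the weak lower semicontinuity of the Dirichlet integral.
\end{proof}

\step{3}{Integrals over large balls.}

We use the model $\Hy^{n+1}=(\R^n\times(0,\infty),\,y^{-2}(dx^2+dy^2))$,
center $B_T^{\Hy}$ at $o=(0,1)$, and set
\[
m_s(T)=\int_{B_T^{\Hy}}y^{n-s}\,dV_{\Hy}.
\]

\begin{lemm}\label{balls}
For every $s>\frac n2$,
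\[
\int_{\R^n}e^{-su_0}\,dx\le
I_s\,\liminf_{T\to\infty}\frac1{m_s(T)}\int_{B_T}\rho^{n-s}\,dV .
\]
\end{lemm}

\begin{proof}
On $N_K$ substitute $r=T+\tau$. The condition $t<T$ becomes
$\tau<-u(x,T+\tau)$, and
$e^{-sT}\rho^{n-s}dV=(1+o(1))\,e^{s\tau}dx\,d\tau$. By Fatou's lemma,
\[
\liminf_{T\to\infty}e^{-sT}\int_{B_T}\rho^{n-s}\,dV
\ge\int_K\int_{-\infty}^{-u_0(x)}e^{s\tau}\,d\tau\,dx
=\frac1s\int_Ke^{-su_0}\,dx .
\]
On the other hand, $B_T^{\Hy}=\{1+|x|^2+y^2<2y\cosh T\}$ is contained in
$\{y>(1+|x|^2)/(2\cosh T)\}$. Integrating $y^{-s-1}$ over the latter set
gives $m_s(T)\le\frac1s(2\cosh T)^sI_s$. Combine the two estimates and let
$K$ exhaust $\R^n$.
\end{proof}

\step{4}{The metric $g^+$ is hyperbolic.}

Let $V=\int_{\R^n}\Psi_0^{2^*}dx>0$. Lemma \ref{balls} with $s=n$ and (b)
give $V\le\theta I_n$. Fix $\eta\in C_c^\infty(\R^n)$ with $0\le\eta\le1$ and
$\eta=1$ on the unit ball, and let $\eta_a(x)=\eta(x/a)$. By H\"older's
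inequality,
\[
\int_{\R^n}\Psi_0^2|D\eta_a|^2\,dx\le
\|D\eta\|_n^2\Big(\int_{|x|\ge a}\Psi_0^{2^*}dx\Big)^{2/2^*}\to0
\qquad\text{as }a\to\infty .
\]
So Lemma \ref{energy} gives $\|D\Psi_0\|_2^2\le n(n-2)V$. By (c),
\[
n(n-2)\,I_n^{2/n}\,V^{1-2/n}\le\|D\Psi_0\|_2^2\le n(n-2)\,V .
\]
Thus $I_n\le V\le\theta I_n\le I_n$. Hence $\theta=1$, and $(X,g^+)$ is
isometric to $\Hy^{n+1}$.

\step{5}{We have $|\nabla r|\equiv1$.}

By Step 4, $\Psi_0$ gives equality in (c) and $V=I_n$. Therefore, for some
$b>0$ and $x_0\in\R^n$,
\begin{equation}\label{bubble}
e^{u_0(x)}=\frac{b^2+|x-x_0|^2}{b}\qquad\text{for almost every }x .
\end{equation}
Identify $(X,p)$ with $(\Hy^{n+1},o)$ by any isometry. Both $\rho^\lambda$
and $y^\lambda$ solve \eqref{adapted}. Averaging over the rotations about $o$
turns them into smooth radial solutions, and such a solution is determined by
its value at $o$. Hence, with $s=n-\lambda>\frac n2$,
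\[
\int_{B_T}\rho^\lambda\,dV=\rho(p)^\lambda\,m_s(T)\qquad\text{for all }T>0 .
\]
By \eqref{bubble} we have $\int_{\R^n}e^{-su_0}dx=b^\lambda I_s$. So Lemma
\ref{balls} yields $b\le\rho(p)$.

Suppose that $|\nabla r|(p)<1$. Then $|\nabla r|\le1-c$ on $B_c$ for some
$c>0$. Integrating along minimizing geodesics from $p$, we find
$r-r(p)\le t-c^2$ outside $B_c$. This gives
$e^{u_0}\ge e^{c^2}\rho(p)\ge e^{c^2}b$ on $\R^n$, which contradicts
\eqref{bubble} near $x_0$. Thus $|\nabla r|(p)=1$, and $p$ was arbitrary.

\step{6}{The metric $g$ is flat.}

Now $w=0$, so $\Delta r=n$ by \eqref{r}, and Bochner's formula gives
$|\nabla^2r|^2=n$. Since $\nabla^2r(\nabla r,\cdot)=0$, the equality case of
the Cauchy--Schwarz inequality shows that $\nabla^2r=g^+-dr^2$. The flow of
the unit field $\nabla r$ is complete. It therefore identifies $X$ with
$\Sigma\times\R$, where $\Sigma=\{r=0\}$ is connected, and
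$g^+=dr^2+e^{2r}h$ for a fixed metric $h$ on $\Sigma$. In other words,
\[
g=d\rho^2+h\qquad\text{on }\Sigma\times(0,\infty).
\]
The flow lines issuing from $\p X$ define an injective map $\R^n\to\Sigma$.
It pulls $h$ back to $g_\rho$ for all small $\rho$, hence to $g_0=dx^2$. A
local isometry from a complete manifold to a connected one is onto. So
$(\Sigma,h)=(\R^n,dx^2)$, and $(\overline X,g)$ is the flat half-space with
height function $\rho$. This proves Theorem \ref{main}.\qed

\begin{RK}\label{local}
Steps 1 to 4 also prove Theorem \ref{thmA}, and its analogue for every
$n\ge3$. In that setting let $\rho$ be the geodesic defining function, which
exists on a collar over each ball. Then $w=0$ and $g_\rho=dx^2+O(\rho^3)$, so
$\Delta r=n+o(e^{-2r})$. Hence \eqref{collar} holds, as does the bound
$\Delta u\le(2n+o(1))e^{-2t}$ once $u$ is known to be bounded on $N_K$. Lemma
\ref{balls} is needed only for $s=n$, where $\rho$ does not appear in the
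integral over $B_T$.

Only the lower bound for $u$ in Step 1 requires a different argument. Take a
larger concentric ball $K'$ and a collar $N_{K'}$, not containing $p$, on
which $g^+\ge dr^2+\frac12e^{2r}dx^2$. The metric on the right is hyperbolic.
In it, a point $(x,r)$ with $x\in K$ has distance at least $r-C$ from the top
and the side of $N_{K'}$. Thus $t\ge r-C$ on $N_K$.
\end{RK}

\begin{RK}
Assumption (2) cannot be dropped from the statement about $g$. On $\Hy^{n+1}$
the function $v=y^\lambda+y^{n-\lambda}$ solves \eqref{adapted}. It gives the
complete adapted metric $(1+y^3)^{2/\lambda}(dx^2+dy^2)$, which has Euclidean
boundary and negative scalar curvature in the interior. For Liouville theorems
on adapted metrics of the hyperbolic half-space itself, see S.~Lee \cite{Le}.
\end{RK}

\end{document}
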